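# A three-point proof of Silvestre's differentiability theorem for drift and fractional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestre proved that bounded solutions of $u_t+b\cdot\nabla u+(-\Delta)^s u=f$, with $0<s\le 1/2$, are locally $C^{1,\alpha}$ in space when $b$ and $f$ are $C^{1-2s+\alpha}$ in space. We give a short, elementary proof. It consists of one maximum principle argument for $u(x+h)+u(x-h)-2u(x+k)$. The argument is local and applies directly to viscosity solutions, with no preliminary regularity or existence theorem.

## 1. Introduction

Write $\Lambda=(-\Delta)^s$ and $Q=(-1,0]\times B_1$, where $B_1\subset\mathbb R^n$. We consider

$$u_t+b\cdot\nabla u+\Lambda u=f\quad\text{in }Q,\tag{1}$$

with no assumption on $\operatorname{div}b$. Let $[f]_\beta$ be the essential supremum in $t$ of the $\beta$-Hölder seminorm of $f(t,\cdot)$ on $B_1$, and let $\|b\|_\beta=\|b\|_{L^\infty(Q)}+[b]_\beta$.

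**Theorem 1.** *Let $s,\alpha\in(0,1)$ satisfy $\beta:=1+\alpha-2s\in(0,1]$. Let $b,f\in L^\infty([-1,0];C^{0,\beta}(B_1))$, and let $u$ be a bounded viscosity solution of (1). Then, for every $t\in[-\frac12,0]$, we have $u(t,\cdot)\in C^{1,\alpha}(B_{1/2})$ and*

$$\|u(t,\cdot)\|_{C^{1,\alpha}(B_{1/2})}\le C\big(\|u\|_{L^\infty([-1,0]\times\mathbb R^n)}+[f]_\beta\big),$$

*where $C$ depends only on $n,s,\alpha$ and $\|b\|_\beta$.*

The case $s\le\frac12$, $0<\alpha<2s$ gives Silvestre's theorem [13, Theorem 1.1]. As in [13], the estimate is also uniform under vanishing viscosity (Remark 4). The cases $s>\frac12$ and $\alpha=2s<1$ need no extra work, so we include them.

### Previous proofs

Silvestre's proof uses the Caffarelli–Silvestre extension, a boundary Harnack principle, interior and boundary estimates for the extended heat equation, and the Hölder estimate of [14]. These feed an improvement-of-flatness iteration along the flow of $b$.

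Chaudru de Raynal, Menozzi and Priola [3] proved global Schauder estimates using heat kernel bounds and a Duhamel formula along the flow. Littlewood–Paley arguments were given by Constantin and Wu [6] for divergence-free drifts. General drifts were treated in this way by Xue and Ye [16], Zhang and Zhao [17], Ling and Zhao [10], and Li and Zhao [9]. Interior estimates are derived from global ones in [17]. Most of these papers treat operators more general than $\Lambda$, which we do not attempt.

The shortest argument we know is that of [9, 10]. It combines a frequency-localized maximum principle originating in [15], a commutator estimate, the Besov characterization of Hölder spaces, and interpolation. It gives an a priori estimate on the whole space for a solution already known to be regular. To reach Theorem 1 from there, one must still localize in space and time and absorb the cutoff errors. One must also show that a given viscosity solution is regular, for instance by constructing regular solutions and comparing with them.

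### What is new

The contribution of this paper is the proof. A single argument gives the estimate, its localization and the regularity of viscosity solutions. It uses no extension, Fourier analysis, heat kernel, flow, preliminary Hölder estimate or approximating equation. We need only calculus and standard facts of real analysis, namely Fatou's lemma and Rademacher's theorem.

We bound

$$U=u(t,x+h)+u(t,x-h)-2u(t,x+k)$$

by a multiple of $|h|^{1+\alpha}+\theta|k|$, where $\theta$ is small. Because $k$ is free, the three points move independently. At an extremal configuration, $u$ is therefore touched by a smooth function at each of them, and the equation can be used. If the configuration has size $r$, averaging over translations of size $Ar$, with $A$ large, reduces $U$ by a fixed factor. This forces the diffusion term to be at least $c(Ar)^{-2s}U$. The drift contributes only about $\theta r^{-2s}U$, so the diffusion wins when $\theta$ is small.

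Several ingredients have precedents. Three-point test functions of this kind come from the semiconcavity estimates of Ishii and Lions [8]; see Mou [12] for integro-differential equations. Those estimates pass regularity from the data to the solution, whereas here we must gain $2s$ derivatives. Our lower bound for the diffusion is in the spirit of the nonlinear maximum principles of [4, 5]. Proving Schauder estimates by the maximum principle goes back to Brandt [1].

## 2. The equation at three points

We write

$$\delta_zv(x)=v(x+z)+v(x-z)-2v(x),\qquad \Lambda v(x)=-\int_{\mathbb R^n}\delta_zv(x)K(z)\,dz,$$

where $K(z)=c_{n,s}|z|^{-n-2s}$. If a bounded function $v$ is touched from above at $x$ by a smooth function, then $-\delta_zv(x)\ge -C\min(|z|^2,1)$. In that case $\Lambda v(x)\in(-\infty,+\infty]$ is well defined.

As in [13], solutions are bounded and continuous on $[-1,0]\times\mathbb R^n$. All local maxima are relative to $\{t\le0\}$. We call $u$ a *viscosity solution* if both $(u,f)$ and $(-u,-f)$ have the following property.

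**Continuous $b,f$.** If $\phi$ is smooth and $u-\phi$ has a local maximum at $(t_0,x_0)\in Q$, then

$$\phi_t+b\cdot\nabla\phi+\Lambda u\le f\quad\text{at }(t_0,x_0).$$

This follows from the definition in [13, §3.1]. Use the test function equal to $\phi+\text{const}$ in a small cylinder and to $u$ elsewhere, and shrink the cylinder (compare [2]).

**$b,f$ only measurable in time.** We use the usual modification [7, 11]. If $\phi$ is smooth, $g\in L^\infty(-1,0)$, and $u-\phi-\int_0^tg$ has a local maximum at $(t_0,x_0)\in Q$, then

$$(\phi_t+\Lambda u)(t_0,x_0)\le\operatorname*{ess\,lim\,sup}_{\tau\to t_0}\big[f(\tau,x_0)-b(\tau,x_0)\cdot\nabla\phi(t_0,x_0)-g(\tau)\big].\tag{2}$$

The definition for continuous coefficients is exactly (2) for constant $g$. Classical solutions satisfy (2): integrate the equation at $x_0$ over $[t_0-\eta,t_0]$, divide by $\eta$, and let $\eta\downarrow0$. After changing $b$ and $f$ on a null set of times, we may assume that their bounds hold for every $t$.

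Set $(u_1,u_2,u_3)=(u,u,-2u)$ and $(f_1,f_2,f_3)=(f,f,-2f)$. Each pair $(u_i,f_i)$ satisfies (2). Write $X=(x_1,x_2,x_3)$.

**Lemma 2.** *Let $\Phi$ be smooth near $(\bar t,\bar X)\in(-1,0]\times (B_1)^3$, and suppose that $\sum_iu_i(t,x_i)-\Phi(t,X)$ has a local maximum there. Put*

$$g_i(\tau)=f_i(\tau,\bar x_i)-b(\tau,\bar x_i)\cdot\nabla_{x_i}\Phi(\bar t,\bar X),\qquad E=\sup_\tau\sum_ig_i(\tau).$$

*Then*

$$\Phi_t(\bar t,\bar X)+\sum_i\Lambda u_i(\bar t,\bar x_i)\le E.$$

For smooth $u$, this is just the sum of the three equations, since $\nabla u_i=\nabla_{x_i}\Phi$ and $\Phi_t\le\sum_i\partial_tu_i$ at the maximum. In general we use the standard device of giving each point its own time.

*Proof.* Adding $|t-\bar t|^2+|X-\bar X|^2$ to $\Phi$, we may assume that the maximum is strict. In the case of continuous coefficients, replace each $g_i$ by the constant $g_i(\bar t)$; we still have $\sum_i g_i\le E$. On a small compact neighbourhood of $(\bar t,\bar t,\bar t,\bar t,\bar X)$, let $(t,t_1,t_2,t_3,X)$ maximize

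$$\sum_i\Big(u_i(t_i,x_i)-\int_t^{t_i}g_i-\frac{(t_i-t)^2}{2\varepsilon}\Big)-\Phi(t,X).$$

As $\varepsilon\to0$, the penalty forces $t_i-t\to0$. Strictness then gives $t,t_i\to\bar t$ and $X\to\bar X$.

Put $q_i=(t_i-t)/\varepsilon$. Decreasing $t$ alone cannot increase the expression, so

$$\Phi_t(t,X)\le E+\sum_iq_i.$$

Varying $(t_i,x_i)$ alone and applying (2) gives

$$q_i+\Lambda u_i(t_i,x_i)\le\operatorname*{ess\,lim\,sup}_{\tau\to t_i}\big[f_i(\tau,x_i)-b(\tau,x_i)\cdot\nabla_{x_i}\Phi(t,X)-g_i(\tau)\big].$$

The right side tends to $0$ with $\varepsilon$ by the choice of $g_i$. Here we use the uniform Hölder continuity of $b,f$ in $x$, or their joint continuity in the continuous case. When we add the four inequalities, the $q_i$ cancel.

Finally, maximality in $x_i$ and boundedness of $u$ give $-\delta_zu_i(t_i,x_i)\ge-C\min(|z|^2,1)$, with $C$ independent of $\varepsilon$. Fatou's lemma yields

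$$\Lambda u_i(\bar t,\bar x_i)\le\liminf_{\varepsilon\to0}\Lambda u_i(t_i,x_i),$$

and the result follows. ∎

## 3. The three-point estimate

We will use Marchaud's telescoping identity

$$v(x+z)-v(x)=\frac{v(x+2^Jz)-v(x)}{2^J}-\sum_{j=0}^{J-1}\frac{\delta_{2^jz}v(x+2^jz)}{2^{j+1}}.\tag{3}$$

For $J=1$ it is the definition of $\delta_z$, and the general case follows by induction.

**Proposition 3.** *In the setting of Theorem 1, suppose that $|u|\le1$ and $[f]_\beta\le1$. Let $N=4/s$ and $\zeta(t,x)=(1+t-|x|^2)_+$. Then, for all $t\in[-1,0]$ and $x,h,k\in\mathbb R^n$,*

$$\zeta(t,x)^N\,\big|u(t,x+h)+u(t,x-h)-2u(t,x+k)\big|\le C\big(|h|^{1+\alpha}+|k|\big),$$

*where $C$ depends only on $n,s,\alpha,\|b\|_\beta$.*

*Proof.* Let $U(t,x,h,k)$ be the expression inside the absolute value. Two constants $A\ge1$ and $\theta\in(0,1]$ will be chosen at the end. For $\sigma>0$, define

$$\omega(h,k)=\Big((|h|^2+\sigma^2)^{1+\alpha}+\theta^2|k|^2\Big)^{1/2},\qquad M=\max_{[-1,0]\times\mathbb R^{3n}}\frac{\zeta^N|U|}{\omega}.$$

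The maximum exists, because the quotient is continuous, vanishes for $|x|\ge1$, and tends uniformly to $0$ as $|h|+|k|\to\infty$. It suffices to bound $M$ independently of $\sigma$ and then let $\sigma\to0$.

Below, the constants $C,C_1,C_2,c_0$ depend only on $n,s,\alpha,\|b\|_\beta$. In particular, they do not depend on $A,\theta,\sigma$. We write $o(1)$ for quantities that tend to $0$ as $M\to\infty$ with $A,\theta$ fixed, uniformly in $\sigma$ and in the solution.

**Step 1. The extremal configuration.** Assume that $M$ is large, and fix a maximum point $(t,x,h,k)$. Changing the signs of $u$ and $f$ if necessary, we may assume that $U>0$ there. We now omit the fixed time $t$ from $u$, and set

$$d=\zeta(t,x)\in(0,1],\qquad m=Md^{-N}\ge M,\qquad r=\omega(h,k)^{1/(1+\alpha)},\qquad R=Ar,$$

$$W(z)=u(x+z+h)+u(x+z-h)-2u(x+z+k).$$

By these definitions,

$$W(0)=mr^{1+\alpha}\le4,\qquad |h|^2+\sigma^2\le r^2,\qquad |k|\le r^{1+\alpha}/\theta.\tag{4}$$

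For $M\ge4$ we get $r\le1$, and hence $r^2\le4/m=4d^N/M$. Since $N=4/s$, it follows that

$$r/d=o(1),\qquad m^{-1/2}/d=o(1),\qquad r^{2s}d^{-4}=o(1).\tag{5}$$

We may therefore assume that $|k|\le r$, $R\le d/8$ and $m^{-1/2}\le d/8$.

If $|y-x|\le d/4$, then $y\in B_1$ and $\zeta(t,y)\ge d/2$. The inequality $|U|\le M\zeta^{-N}\omega$ thus has two consequences. First, evaluating it at $(t,y,z,0)$ gives

$$|\delta_zu(y)|\le Cm(|z|+r)^{1+\alpha}\qquad\text{for }|y-x|\le d/4,\ z\in\mathbb R^n.\tag{6}$$

Second, $W(z)\le W(0)\,d^N\zeta(t,x+z)^{-N}$ for $|z|\le d/4$, with equality at $z=0$. Taylor's formula applied to the right side gives

$$\delta_zW(0)\le Cd^{-2}W(0)|z|^2\qquad\text{for }|z|\le d/4.\tag{7}$$

**Step 2. The equation bounds $\Lambda W(0)$ from above.** Regard $\Phi=M\zeta^{-N}\omega$ as a function of time and of the independent variables

$$x_1=x+h,\qquad x_2=x-h,\qquad x_3=x+k.$$

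At our point, $U-\Phi$ has a local maximum and all three $x_i$ lie in $B_1$. By (4), at this point,

$$|\Phi_t|+|\nabla_x\Phi|\le Cmr^{1+\alpha}/d,\qquad|\nabla_h\Phi|\le2mr^\alpha,\qquad|\nabla_k\Phi|\le m\theta.$$

For any time $\tau$, write $b_i=b(\tau,x_i)$. The chain rule gives

$$\sum_ib_i\cdot\nabla_{x_i}\Phi=\frac{b_1+b_2}2\cdot\nabla_x\Phi+\frac{b_1-b_2}2\cdot\nabla_h\Phi+\Big(b_3-\frac{b_1+b_2}2\Big)\cdot\nabla_k\Phi.$$

The three points are within $2r$ of each other. Hence $|b_i-b_j|\le Cr^\beta$ and $|\sum_if_i(\tau,x_i)|\le Cr^\beta$. Since $\Lambda W(0)=\sum_i\Lambda u_i(x_i)$ and $1+\alpha=\beta+2s$, Lemma 2 and (5) yield

$$\Lambda W(0)\le C\Big(\frac{r^{2s}}d+r^\alpha+\theta+\frac1m\Big)mr^\beta\le\big(C_1\theta+o(1)\big)mr^\beta.\tag{8}$$

**Step 3. The average of $W$ at scale $R$ is small.** For any $\kappa\in W^{2,1}(\mathbb R^n)$, a change of variables gives

$$\int W\kappa=\int u(x+z)\,\delta_h\kappa(z)\,dz+2\int u(x+z)\big(\kappa(z)-\kappa(z-k)\big)\,dz.\tag{9}$$

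The two kernels on the right have integral zero, and by (4),

$$\|\delta_h\kappa\|_{L^1}\le r^2\|D^2\kappa\|_{L^1},\qquad\|\kappa-\kappa(\cdot-k)\|_{L^1}\le\theta^{-1}r^{1+\alpha}\|\nabla\kappa\|_{L^1}.\tag{10}$$

Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. We take $\kappa$ to be

$$\varphi(z)=\frac{\chi(z/R)}{R^n\int\chi}.$$

Both kernels in (9) are then supported in $B_{2R}$.

The kernel $\delta_h\varphi$ is even and has integral zero. So the first term of (9) equals $\frac12\int\delta_zu(x)\,\delta_h\varphi(z)\,dz$. By (6) and (10), its absolute value is at most

$$CmR^{1+\alpha}\,r^2R^{-2}=CA^{\alpha-1}W(0).$$

For the second term, let $|z|\le2R$, and let $J\ge0$ be the least integer with $2^JR\ge m^{-1/2}$. For $j<J$ we have $|2^jz|\le2m^{-1/2}\le d/4$. Thus (3), (6) and $|u|\le1$ give

$$|u(x+z)-u(x)|\le2m^{1/2}R+CmR\sum_{j=0}^{J-1}(2^jR)^\alpha\le Cm^{1-\alpha/2}R.$$

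We may subtract $u(x)$ from $u(x+z)$ in the second term of (9). By (10), its absolute value is then at most

$$C\theta^{-1}m^{1-\alpha/2}r^{1+\alpha}=o(1)W(0).$$

Altogether,

$$\int W\varphi\le\big(C_2A^{\alpha-1}+o(1)\big)W(0).\tag{11}$$

**Step 4. The kernel bounds $\Lambda W(0)$ from below.** Let $c_0=c_{n,s}\int\chi$, and define $K_0$ by

$$K=K_0+c_0R^{-2s}\varphi+K_\infty,\qquad K_\infty(z)=\big(1-\chi(4z/d)\big)K(z).$$

On $B_R\subset B_{d/8}$ we have $K_\infty=0$ and $K\ge c_0R^{-2s}\varphi$. Hence $0\le K_0\le K\mathbf 1_{B_{d/4}}$. We estimate the three corresponding parts of $\Lambda W(0)=-\int\delta_zW(0)K(z)\,dz$.

For $K_0$, (7) and (5) give

$$-\int\delta_zW(0)K_0(z)\,dz\ge-Cd^{-2}mr^{1+\alpha}=-o(1)\,mr^\beta.$$

For the middle part, (11) gives

$$\begin{aligned}-c_0R^{-2s}\int\delta_zW(0)\varphi(z)\,dz&=2c_0R^{-2s}\Big(W(0)-\int W\varphi\Big)\\&\ge2c_0A^{-2s}\big(1-C_2A^{\alpha-1}-o(1)\big)mr^\beta.\end{aligned}$$

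For $K_\infty$, scaling shows that $\|\nabla K_\infty\|_{L^1}+\|D^2K_\infty\|_{L^1}\le Cd^{-2-2s}\le Cd^{-4}$. Using $W(0)>0$, and then (9), (10), $|u|\le1$ and (5), we get

$$-\int\delta_zW(0)K_\infty(z)\,dz\ge-2\int WK_\infty\ge-C\theta^{-1}r^{1+\alpha}d^{-4}=-o(1)\,mr^\beta.$$

**Step 5. Choice of constants.** Choose $A$ so that $C_2A^{\alpha-1}\le\frac12$, which is possible because $\alpha<1$. Adding the three parts and comparing with (8) gives

$$c_0A^{-2s}\le C_1\theta+o(1).$$

Choose $\theta$ so that $C_1\theta\le\frac12c_0A^{-2s}$. Both choices depend only on $n,s,\alpha,\|b\|_\beta$. The last display is false once $M$ exceeds a constant depending only on these quantities. This bounds $M$ independently of $\sigma$. ∎

## 4. Proof of Theorem 1

By linearity, we may assume that $|u|\le1$ and $[f]_\beta\le1$. Fix $t\in[-\frac12,0]$ and put $v=u(t,\cdot)$. Since $\zeta(t,\cdot)\ge\frac1{18}$ on $B_{2/3}$, Proposition 3 gives

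$$|v(x+h)+v(x-h)-2v(x+k)|\le C\big(|h|^{1+\alpha}+|k|\big)\qquad\text{for }x\in B_{2/3}.$$

Taking $h=0$ shows that $v$ is Lipschitz on $B_{2/3}$ with constant $C$. In particular, it is differentiable almost everywhere there. Taking $k=0$ gives $|\delta_hv|\le C|h|^{1+\alpha}$ on $B_{2/3}$.

Let $x\in B_{1/2}$ be a point of differentiability, and let $y\in B_{2/3}$. Apply (3) with $z=2^{-J}(y-x)$, multiply by $2^J$, and let $J\to\infty$. We obtain

$$|v(y)-v(x)-\nabla v(x)\cdot(y-x)|\le C\sum_{i\ge1}2^i\big(2^{-i}|y-x|\big)^{1+\alpha}\le C|y-x|^{1+\alpha}.$$

Now let $x,x'\in B_{1/2}$ be two such points. The tangent affine functions at $x$ and $x'$ differ by at most $C|x-x'|^{1+\alpha}$ on the ball $B_{|x-x'|/6}(x)\subset B_{2/3}$. Their slopes therefore satisfy

$$|\nabla v(x)-\nabla v(x')|\le C|x-x'|^\alpha.$$

So the weak gradient of $v$ has a $C^\alpha$ representative on $B_{1/2}$. Hence $v\in C^{1,\alpha}(B_{1/2})$, with norm at most $C$. ∎

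**Remark 4 (vanishing viscosity).** Add $\nu\Delta u$ to the right side of (1), with $0\le\nu\le1$. Suppose that $u$ is bounded and continuous, that $\nabla u$ and $D^2u$ are continuous in $Q$, and that the equation holds after integration in time.

At the maximum in Lemma 2 we have $\nabla u_i=\nabla_{x_i}\Phi$. Averaging the three equations over $[\bar t-\eta,\bar t]$ and letting $\eta\downarrow0$ proves that lemma with the extra term $\nu\sum_i\Delta u_i(\bar t,\bar x_i)$ on the right. In Step 2, by (7) and (5), this term is

$$\nu\Delta W(0)\le Cd^{-2}W(0)=o(1)\,mr^\beta.$$

So (8) still holds, and the equation is used nowhere else. The estimate of Theorem 1 is therefore uniform in $\nu$, and it passes to vanishing viscosity limits.
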